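\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
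\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Stronger subconvexity at special points]{Stronger Subconvexity for Rankin--Selberg $L$-Functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the spectral parameters $t_f,t_g$ of two Hecke--Maass cusp forms $f,g$ for $\SL_2(\Z)$ are both of size $T$. We prove that
\[
L(1/2+it,f\otimes g)\ll T^{5/8}\qquad\text{at } t=\pm(t_f+t_g).
\]
The convexity exponent here is $3/4$, and Ghosh obtained $61/84$. At $t=\pm(t_f-t_g)\asymp T^{\nu}$ we obtain the exponent $1/2+\nu/6$ for $0<\nu\leq 2/3$ and the exponent $7/12+\nu/24$ for $2/3\leq\nu\leq 1$. This improves Ghosh's bounds throughout his range $\nu>2/3$, and it is subconvex for every $\nu>0$. These results follow, with slightly smaller exponents, from one estimate that is uniform in $1\leq |t|\ll T$.
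\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the critical line, an automorphic $L$-function of analytic conductor $C$ satisfies the convexity bound $O(C^{1/4+\eps})$, and the Lindel\"of hypothesis predicts the bound $O(C^{\eps})$. The subconvexity problem asks for an exponent below $1/4$. It becomes harder when the parameters of the $L$-function nearly cancel in one of its gamma factors. The conductor then drops, while the natural families containing the $L$-function do not become smaller. This paper treats that situation for $GL(2)\times GL(2)$, with both forms and the point on the critical line varying together.

\subsection{History of the problem}
When one form is fixed, subconvexity for $L(s,f\otimes g)$ in the archimedean aspect goes back to Sarnak \cite{Sa01}. Bounds of Weyl strength were proved in \cite{LLY06}, \cite{JM06} and \cite{BJN23}. Michel and Venkatesh \cite{MV10} treated all aspects of the varying form at once, and explicit exponents are given in \cite{HY26} and \cite{Ya26}.

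Several recent papers let both forms vary while $t$ stays fixed. Xu \cite{Xu25} deduced a bound of Burgess type at the central point from Ki's estimate \cite{Ki23} for the $L^4$-norm of a Maass form. A preprint of Wang \cite{Wa26} states a Weyl bound at the central point when $t_f\asymp t_g\asymp|t_f-t_g|$. Building on the work of Hu, Michel and Nelson \cite{HMN22}, Ye \cite{Ye25} obtained a power saving for fixed $t$ whenever $|t_f-t_g|$ exceeds a fixed power of $t_f+t_g$.

These results do not cover the special points $t=\pm t_f\pm t_g$ with $t_f,t_g\asymp T$. Those were studied by Ghosh \cite{Gh25}, using the delta method. He proved
\begin{equation}\label{ghosh}
L(1/2+it,f\otimes g)\ll T^{61/84+\eps}\qquad\text{at } t=\pm(t_f+t_g).
\end{equation}
At $t=\pm(t_f-t_g)\asymp T^\nu$ he obtained the exponent $7/12+\nu/8$ for $2/3<\nu\leq 14/17$, and $1/2+19\nu/84$ for $14/17\leq\nu\leq1$.

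\subsection{Motivation and statements of our results}
Our aims are to lower these exponents and to remove the restriction $\nu>2/3$. Fix $\delta\in[0,1/4]$ such that
\begin{equation}\label{delta}
L(1/2+iv,u)\ll_\eps \big((1+|v+t_u|)(1+|v-t_u|)\big)^{1/4-\delta+\eps}
\end{equation}
for all real $v$ and all Hecke--Maass cusp forms $u$ for $\SL_2(\Z)$. The value $\delta=0$ is the convexity bound, and it already gives almost all of our saving. Some $\delta>0$ is admissible by \cite[Theorem 1.1]{MV10}, and the preprint \cite{Ya26} gives $\delta=1/120$.

\begin{theorem}\label{thm1}
Let $f,g$ be Hecke--Maass cusp forms for $\SL_2(\Z)$, of either parity, with spectral parameters $t_f,t_g\asymp T$. Then for $t=\pm(t_f+t_g)$ we have
\[
L(1/2+it,f\otimes g)\ll_\eps T^{5/8-\delta/6+\eps}.
\]
In particular, $L(1/2+it,f\otimes g)\ll T^{5/8}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $f,g$ be as in Theorem \ref{thm1}, and suppose that $|t_f-t_g|\asymp T^\nu$ with $0<\nu\leq1$. Then for $t=\pm(t_f-t_g)$ we have
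\[
L(1/2+it,f\otimes g)\ll_\eps
\begin{cases}
T^{1/2+\nu/6-\nu\delta/6+\eps} & \text{if } 0<\nu\leq 2/3,\\
T^{7/12+\nu/24-\nu\delta/6+\eps} & \text{if } 2/3\leq\nu\leq 1.
\end{cases}
\]
\end{theorem}

Both theorems are cases of a bound in terms of the analytic conductor
\[
C=\prod_{\pm}\prod_{\pm}\big(1+|t\pm t_f\pm t_g|\big),
\]
which has size $T^3$ in Theorem \ref{thm1} and size $T^{2+\nu}$ in Theorem \ref{thm2}.

\begin{theorem}\label{thm3}
Let $f,g$ be as in Theorem \ref{thm1}. Uniformly for $1\leq|t|\ll T$,
\[
L(1/2+it,f\otimes g)\ll_\eps T^\eps\, C^{1/4}\,|t|^{-5/24-\delta/6}\min\big(T^{1/12},|t|^{1/8}\big).
\]
\end{theorem}

These results extend \cite{Gh25} in three ways.
\begin{itemize}
\item At $t=\pm(t_f+t_g)$, the saving over convexity grows from $T^{1/42}$ in \eqref{ghosh} to more than $T^{1/8}$.
\item At $t=\pm(t_f-t_g)$, the convexity exponent $1/2+\nu/4$ is beaten for every $\nu>0$. The excluded endpoint $\nu=0$ contains the subconvexity problem for $L(1/2,\operatorname{sym}^2f)$.
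\item The same savings hold as $t$ moves away from the special points.
\end{itemize}

\begin{remark}
We replace the delta method by the period method of Bernstein--Reznikov \cite{BR10} and Michel--Venkatesh \cite{MV10}, with microlocalized test vectors in the sense of \cite{NV21}. The use of an $L^4$-norm to control a second varying form appears in \cite{Xu25}. Our Proposition \ref{L4} is the analogue, for these test vectors, of the $L^4$-bound of Blomer, Khan and Young \cite{BKY13} for holomorphic forms, and it follows their plan. First moments like the one in Proposition \ref{first} were estimated in \cite{BKY13} and by Humphries and Khan \cite{HK22}. Section \ref{modifications} uses Ki's idea \cite{Ki23} of bounding a fourth moment directly from the Fourier expansion.
\end{remark}

\begin{remark}
We do not reach the Weyl bound $C^{1/6+\eps}=T^{1/2+\eps}$ in Theorem \ref{thm1}. The whole shortfall comes from $L$-functions of degree at most two. Suppose that the Lindel\"of hypothesis holds for $\zeta(s)$ and for the central values $L(1/2,u)$. Then the proofs of Propositions \ref{L4} and \ref{eis} give the bounds $T^\eps$, and the exponent becomes $1/2+\eps$ in both Theorems \ref{thm1} and \ref{thm2}.
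\end{remark}

\paragraph*{\bf Notation}
We write $e(x)=e^{2\pi ix}$. The small number $\eps>0$ may change from line to line, except within the proofs in \S\ref{firstmoment}. Implied constants may depend on $\eps$, on fixed smooth functions and fixed exponents, and on the constants in $t_f,t_g\asymp T$ and $|t|\ll T$. A \emph{bump} is a fixed smooth real function supported in $[-1,1]$.

\section{Preliminaries}

\subsection{Maass forms and Eisenstein series on $\SL_2(\Z)$}
Put $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$ and $\X=\Gamma\backslash G$. We use the coordinates
\[
\x=n(x)a(y)k,\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad k\in\SO(2),
\]
and the measure $y^{-2}dx\,dy\,dk$, where $dk$ has mass one. Let $\hgt(\x)=\max_{\gamma\in\Gamma}y(\gamma\x)$. For a function $F$ on $\X$, let $F_0=\int_0^1F\,dx$ be its constant term.

Let $\{u_j\}$ be an orthonormal basis of real Hecke--Maass cusp forms, with spectral parameters $t_j>1$. We may assume that it contains $f$ and $g$. For real $r\neq0$ let $E_r=E(\cdot,1/2+ir)$. A \emph{form with parameter $r$} is either $E_r$, or a $u_j$ with $r=\pm t_j$. A form $\pi$ has Hecke eigenvalues $\lambda_\pi(n)$ and a parity $\eta_\pi\in\{0,1\}$, which is $0$ for $E_r$. Put $\cL(u_j)=L(1,\ad u_j)$ and $\cL(E_r)=|\zeta(1+2ir)|^2$. We use the standard bounds (see \cite{HL94}, \cite{Li10})
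\begin{gather}
\cL(\pi)\gg(1+|r|)^{-\eps},\qquad \cL(\pi)\ll|r|^\eps\quad\text{if } |r|\geq1,\label{L1}\\
\sum_{n\leq N}\frac{\lambda_\pi(n)^2+\lambda_\pi(n)^4}{n}\ll \big(N(1+|r|)\big)^\eps.\label{RS}
\end{gather}

Let $V_r$ be the space of smooth even functions on $\R^2\setminus\{0\}$ that are homogeneous of degree $-1-2ir$. The group $G$ acts by $(h\varphi)(w)=\varphi(wh)$. We abbreviate $\varphi(x,1)$ to $\varphi(x)$, and the invariant norm is $\|\varphi\|^2=\pi^{-1}\int_\R|\varphi(x)|^2dx$. In the variable $x$, the Lie algebra acts by the operators
\begin{equation}\label{lie}
p(x)\partial_x+(\tfrac12+ir)p'(x),\qquad p\in\R[x],\quad \deg p\leq2,
\end{equation}
and the Casimir operator $\Omega$ acts by $1/4+r^2$. For a bump $\chi$, let $\chi_r\in V_r$ be the vector with $\chi_r(x)=\chi(x)$.

A form $\pi$ with parameter $r$ gives a $G$-equivariant map $\varphi\mapsto\pi[\varphi]$ from $V_r$ to smooth functions on $\X$, which sends the spherical vector $|w|^{-1-2ir}$ to $\pi$. It is an isometry into $L^2(\X)$ when $\pi$ is cuspidal. Replacing $r$ by $-r$ conjugates $\pi[\chi_r]$. The Fourier expansion is
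\begin{equation}\label{fourier}
\pi[\varphi](\x)=\pi[\varphi]_0(\x)+y^{1/2-ir}\sum_{n\neq0}\rho_\pi(n)\,\widehat{k\varphi}(ny)\,e(nx),\qquad |\rho_\pi(n)|^2\ll\frac{\lambda_\pi(|n|)^2}{\cL(\pi)},
\end{equation}
where $\widehat\varphi(\xi)=\int_\R\varphi(1,v)e(-\xi v)\,dv$. The constant term vanishes for cusp forms, and
\begin{equation}\label{const}
E_r[\varphi]_0(\x)=y^{1/2+ir}\varphi((0,1)k)+y^{1/2-ir}\varphi^*((0,1)k),
\end{equation}
where $\varphi\mapsto\varphi^*$ is a unitary $G$-equivariant map $V_r\to V_{-r}$.

\begin{lemma}\label{cusp}
Let $\pi$ be a form with parameter $r$, where $|r|\geq1$, and let $\chi$ be a bump. For $h\in G$, $Y\geq1$ and $p\in\{2,4\}$ we have
\begin{equation}\label{cusp1}
\sum_{n\neq0}|\rho_\pi(n)|^p\int_{1/Y}^\infty|\widehat{h\chi_r}(ny)|^2dy\ll(|r|Y\|h\|)^\eps .
\end{equation}
Consequently $F=\pi[h\chi_r]$ satisfies, uniformly in $k\in\SO(2)$,
\begin{equation}\label{cusp2}
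\int_{1/Y}^\infty\int_0^1\big|(F-F_0)(n(x)a(y)k)\big|^2dx\,\frac{dy}{y}\ll(|r|Y\|h\|)^\eps .
\end{equation}
Moreover,
\begin{equation}\label{crude}
\pi[\chi_r]-\pi[\chi_r]_0\ll|r|^{3+\eps}y^{-5/2},\qquad \pi[\chi_r]_0\ll|r|^{1/2}y^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The derivatives of order $j$ of $(h\chi_r)(w)$ are $O(|r|^j\|h\|^{2j+1}|w|^{-1-j})$. Three integrations by parts therefore give
\begin{equation}\label{decay}
\widehat{h\chi_r}(\xi)\ll\|h\|^7|r/\xi|^3 .
\end{equation}
By \eqref{L1} and \eqref{RS}, the left side of \eqref{cusp1} is at most
\[
\int_\R|\widehat{h\chi_r}(\xi)|^2\sum_{0<|n|\leq Y|\xi|}\frac{|\rho_\pi(n)|^p}{|n|}\,d\xi\ll\int_\R|\widehat{h\chi_r}(\xi)|^2|rY\xi|^\eps d\xi .
\]
Use Plancherel's theorem for $|\xi|\leq(|r|\|h\|)^{10}$ and \eqref{decay} for larger $\xi$. This proves \eqref{cusp1}. Parseval's identity in $x$, followed by \eqref{cusp1} with $kh$ in place of $h$, gives \eqref{cusp2}.

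The first bound in \eqref{crude} follows from \eqref{fourier} and \eqref{decay}. On the unit circle, $\chi_r$ has $L^2$-norm $O(1)$ and its derivative has $L^2$-norm $O(|r|)$. The same holds for $\chi_r^*$, by unitarity and equivariance. Hence both functions are $O(|r|^{1/2})$ on the circle, which gives the second bound.
\end{proof}

We write $\int d\pi$ for the sum over $\pi=u_j$ plus the integral $\frac1{2\pi}\int_0^\infty dr$ over $\pi=E_r$. In such integrals the parameter $r_\pi$ is taken positive. For a bounded function $F$ on $\X$, the spectral decomposition reads
\begin{equation}\label{plancherel}
\|F\|_2^2=\frac3\pi\Big|\int_\X F\Big|^2+\sum_{\psi\ \mathrm{d.s.}}\Big|\int_\X F\overline\psi\Big|^2+\int\sum_\psi\Big|\int_\X F\,\pi[\psi]\Big|^2d\pi .
\end{equation}
The first sum is over an orthonormal basis of weight vectors in the cuspidal discrete series representations. On these vectors $\Omega$ has eigenvalues $\leq0$. The second sum is over an orthonormal basis of weight vectors in $V_{r_\pi}$.

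\subsection{Rankin--Selberg and triple product $L$-functions}
Let $\pi_1,\pi_2,\pi_3$ be forms with parameters $r_1,r_2,r_3$, and let $\varphi_i\in V_{r_i}$. Put
\[
\cP(\varphi_1,\varphi_2,\varphi_3)=\int_\X\pi_1[\varphi_1]\,\pi_2[\varphi_2]\,\pi_3[\varphi_3].
\]
When all three forms are Eisenstein series, this means Zagier's regularized integral
\begin{equation}\label{reg}
\lim_{Z\to\infty}\bigg(\int_{\hgt\leq Z}\prod_i\pi_i[\varphi_i]-\int_0^Z\int_{\SO(2)}\prod_i\pi_i[\varphi_i]_0\,dk\,\frac{dy}{y^2}\bigg).
\end{equation}
Let $\eta=\eta_{\pi_1}+\eta_{\pi_2}+\eta_{\pi_3}$ and
\[
\alpha_1=r_2+r_3-r_1,\qquad\alpha_2=r_3+r_1-r_2,\qquad\alpha_3=r_1+r_2-r_3 .
\]
As in \cite{BR10}, we use the kernel
\[
\cK(x,y,z)=\sgn\big((x-y)(y-z)(z-x)\big)^\eta\,|y-z|^{-\frac12+i\alpha_1}|z-x|^{-\frac12+i\alpha_2}|x-y|^{-\frac12+i\alpha_3}
\]
and put
\[
J(z)=\iint\varphi_1(x)\varphi_2(y)\cK(x,y,z)\,dx\,dy,\qquad \ell(\varphi_1,\varphi_2,\varphi_3)=\int J(z)\varphi_3(z)\,dz .
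\]
The triple integral converges absolutely and defines a $G$-invariant trilinear form.

\begin{proposition}[Triple product formula]\label{triple}
There is a constant $\kappa>0$, depending only on how many of the $\pi_i$ are cuspidal, such that
\begin{equation}\label{ichino}
|\cP(\varphi_1,\varphi_2,\varphi_3)|^2=\kappa\,\frac{L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)}{\cL(\pi_1)\cL(\pi_2)\cL(\pi_3)}\,|\ell(\varphi_1,\varphi_2,\varphi_3)|^2 .
\end{equation}
Consequently
\begin{equation}\label{summed}
\sum_\psi|\cP(\varphi_1,\varphi_2,\psi)|^2\asymp\frac{L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)}{\cL(\pi_1)\cL(\pi_2)\cL(\pi_3)}\int_\R|J(z)|^2dz .
\end{equation}
\end{proposition}

\begin{proof}
The archimedean component of $\pi_i$ is $V_{r_i}$, with $h\in\PGL_2(\R)$ acting by
\[
(h\varphi)(w)=\sgn(\det h)^{\eta_{\pi_i}}|\det h|^{1/2+ir_i}\varphi(wh).
\]
Let $I=\int_{\PGL_2(\R)}\prod_i\langle h\varphi_i,\varphi_i\rangle\,dh$. With $I$ in place of $|\ell|^2$, formula \eqref{ichino} is the level one case of Ichino's theorem \cite[Theorem 1.1]{Ic08} when all the forms are cuspidal. Otherwise it is the Rankin--Selberg formula, in the shape given in \cite[\S\S3.4, 4.3, 4.4]{MV10}. The formula for three spherical Eisenstein series is due to Zagier \cite{Za81}.

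It remains to compare $I$ with $|\ell|^2$. The group $\PGL_2(\R)$ acts simply transitively on triples of distinct points of the projective line, with invariant measure $|\cK|^2dx\,dy\,dz$. The map sending $\varphi_1\otimes\varphi_2\otimes\varphi_3$ to $\Phi=\varphi_1(x)\varphi_2(y)\varphi_3(z)/\overline{\cK(x,y,z)}$ is equivariant, and it is a constant multiple of an isometry into $L^2(\PGL_2(\R))$. Also $\Phi$ is integrable, with integral $\ell$. By Fubini's theorem, $I$ is an absolute constant times $|\ell|^2$. Finally, \eqref{summed} follows from \eqref{ichino} by Parseval's identity.
\end{proof}

\subsection{Moments in short intervals}
The central values $L(1/2,u_j)$ and $L(1/2,\ad g\otimes u_j)$ are nonnegative, by \cite{KS93} and \cite{La03} respectively. Both vanish when $u_j$ is odd. Let $K\geq1$. Ivi\'c \cite{Iv01} proved
\begin{equation}\label{ivic}
\sum_{|t_j-K|\leq1}L(1/2,u_j)^3\ll K^{1+\eps},\qquad\text{and hence}\qquad L(1/2,u_j)\ll t_j^{1/3+\eps}.
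\end{equation}
We also need Weyl's bound $\zeta(1/2+ir)\ll(1+|r|)^{1/6+\eps}$ and the large sieve inequality \cite{Ju00}
\begin{equation}\label{sieve}
\sum_{|t_j-K|\leq1}\Big|\sum_{n\leq N}a_n\lambda_{u_j}(n)\Big|^2\ll(KN)^\eps(K+N)\sum_{n\leq N}|a_n|^2 .
\end{equation}

\subsection{The Kuznetsov formula}
Let $\Theta(r)$ be even, and holomorphic and rapidly decreasing in $|\Im r|\leq1$. Write $\ch_+=\cosh$ and $\ch_-=\sinh$, and put
\[
\vartheta(\xi)=\int_\R\Theta(r)\,r\tanh(\pi r)e^{2ir\xi}dr,\qquad H^\pm(x)=\int_\R\vartheta(\xi)\cos(x\ch_\pm\xi)\,d\xi .
\]
Then, with positive weights $\omega(\pi)\asymp1/\cL(\pi)$,
\begin{equation}\label{kuz}
\int_{\pi\text{ even}}\omega(\pi)\lambda_\pi(n)\Theta(r_\pi)\,d\pi=\frac{\vartheta(0)}2\mathbf 1_{n=1}+\sum_\pm\sum_{c\geq1}\frac{S(n,\pm1;c)}{c}H^\pm\Big(\frac{4\pi\sqrt n}{c}\Big).
\end{equation}
This is the formula for even forms in \cite[\S3]{CI00}, with the usual integral representations of the Bessel kernels inserted.

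\subsection{Initial setup and outline of the proof}
From now on $t_f,t_g\asymp T$ and $\tau=|t|$ satisfies $1\leq\tau\ll T$. Fix a nonzero bump $\phi\geq0$, and put
\[
M=\tau^{1/2},\qquad\lambda=M/T .
\]
For a bump $\chi$ and $|b|\leq1$, let $\chi^b\in V_{\pm t_g}$ be the vector
\[
\chi^b(x)=\lambda^{-1/2}\chi\Big(\frac{x-b/M}{\lambda}\Big).
\]
We work with the two functions
\[
\sF=\int_\R\phi(b)\,\big|g[\phi^b]\big|^2db,\qquad\sE=E_\tau[\phi_\tau].
\]
The first does not depend on the sign in $\pm t_g$.

For $x_0,\kappa\in\R$ and $\beta>0$, define $h=h(x_0,\beta,\kappa)\in G$ by $(x_0+x,1)h=(\beta^{-1/2}x,\beta^{1/2}(1+\kappa x))$ for all $x$. It acts on $V_r$ by
\begin{equation}\label{action}
(h\varphi)(x_0+x)=\beta^{-1/2-ir}|1+\kappa x|^{-1-2ir}\varphi\Big(\frac{x}{\beta(1+\kappa x)}\Big).
\end{equation}
In particular, up to a factor of modulus one, $\chi^b$ is the translate of $\chi_{\pm t_g}$ by $h(b/M,\lambda,0)$.

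\subsubsection{Application of the triple product formula}

\begin{proposition}\label{reduction}
There is an $h\in G$ with $\|h\|\ll T^{O(1)}$ such that
\[
|L(1/2+it,f\otimes g)|^2\ll T^\eps\Big(\frac C\tau\Big)^{1/2}\int_\X\sF(\x h)\,|\sE(\x)|^2d\x .
\]
\end{proposition}

\begin{proof}
Take $(\pi_1,\pi_2,\pi_3)=(g,E_{r_2},f)$ with $r_1=\pm t_g$, $r_2=\pm\tau$ and $r_3=t_f$. The central value in \eqref{summed} is then $|L(1/2+it,f\otimes g)|^2$. The four numbers $|t\pm t_f\pm t_g|$ are
\[
|\alpha_3|,\qquad|\alpha_1|=|2r_2-\alpha_3|,\qquad|\alpha_2|=|2r_1-\alpha_3|,\qquad|2r_3+\alpha_3| .
\]
Choose the signs so that $|\alpha_3|$ is the smallest, and put $D=1+|\alpha_3|$. Then $D\ll T$, $\alpha_1\ll D+\tau$, $\alpha_2\ll T$ and $C\asymp T^2D(D+\tau)$.

Let $c_0>0$ be a small constant, and put
\[
\beta=\Big(\frac{\tau}{D(D+\tau)}\Big)^{1/2},\quad Z=(D+\tau)\beta,\quad\beta_1=\frac{c_0}{D\beta},\quad\beta_2=c_0\beta,\quad\kappa_1=-\frac{\alpha_3}{2r_1},\quad\kappa_2=\frac{\alpha_3}{2r_2}.
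\]
From the definitions,
\[
Z\geq1,\qquad\beta_2\leq\beta_1\leq2c_0,\qquad\tau\beta_1=c_0Z,\qquad D^2\beta^2\leq\tau,\qquad|\kappa_i|\beta_i\ll c_0 .
\]
Let $h_1=h(0,M\beta_1,\kappa_1)$ and $h_2=h(1,\beta_2,\kappa_2)$. For $|b|\leq1$ take $\varphi_1=h_1\phi^b$ and $\varphi_2=h_2\phi_{r_2}$. By \eqref{action}, $\varphi_1(x)$ is supported in an interval of length $\asymp\tau\beta_1/T\ll\beta_2$, on which $x\ll\beta_1$. Likewise $\varphi_2(1+y)$ is supported in $y\ll\beta_2$. Their $L^1$-norms on $\R$ are $\asymp(\tau\beta_1/T)^{1/2}$ and $\asymp\beta_2^{1/2}$.

Let $z\geq3Z$. Up to a constant, the argument of $\varphi_1(x)\varphi_2(1+y)\cK(x,1+y,z)$ is
\[
\Phi(x,y)+\alpha_1\log(z-1-y)+\alpha_2\log(z-x),
\]
where
\[
\Phi(x,y)=\alpha_3\log(1+y-x)-2r_1\log(1+\kappa_1x)-2r_2\log(1+\kappa_2y).
\]
The gradient of $\Phi$ vanishes at the origin. For $x\ll\beta_1$ and $y\ll\beta_2$ it is therefore $O(D\beta_1+D^2\beta_2/\tau)=O(c_0/\beta)$. The support of the integrand has diameter $O(\beta_2)$, so $\Phi$ varies on it by $O(c_0^2)$. The other two terms vary by $O((D+\tau)\beta_2/z)$ and $O(\tau\beta_1/z)$, and both of these are $O(c_0)$.

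Fix $c_0$ so small that the total variation is at most $1$. Then $|J(z)|\gg(\tau\beta_1\beta_2/T)^{1/2}z^{-1}$, and hence
\[
\int_\R|J(z)|^2dz\gg\frac{\tau\beta_1\beta_2}{TZ}\asymp\frac\beta T\asymp\Big(\frac\tau C\Big)^{1/2}.
\]
By \eqref{summed}, \eqref{L1} and Bessel's inequality,
\[
|L(1/2+it,f\otimes g)|^2\ll T^\eps\Big(\frac C\tau\Big)^{1/2}\int_\X\big|g[\phi^b](\x h_1)\big|^2|\sE(\x h_2)|^2d\x .
\]
Integrate against $\phi(b)\,db$ and take $h=h_2^{-1}h_1$.
\end{proof}

\subsubsection{Sketch of the proof}
Take $t=t_f+t_g$, and ignore factors $T^\eps$ and the continuous spectrum. The vectors $\phi_r$ behave like the lowest weight vectors of holomorphic forms: when two of them are multiplied, their parameters add, up to $O(1)$. This is why they suit the special points.

Proposition \ref{reduction} and Cauchy's inequality give, formally,
\[
|L(1/2+it,f\otimes g)|^2\ll T\,\|g[\phi_{t_g}]\|_4^2\,\|\sE\|_4^2 .
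\]
We expand the squares $g[\phi_{t_g}]^2$ and $\sE^2$ spectrally. Each lives on a window of bounded length, so that
\begin{align*}
\|g[\phi_{t_g}]\|_4^4&\approx\frac1T\sum_{t_j=2t_g+O(1)}L(1/2,u_j)\,L(1/2,\ad g\otimes u_j),\\
\|\sE\|_4^4&\approx\frac1T\sum_{t_j=2t+O(1)}L(1/2,u_j)^2\,|L(1/2+2it,u_j)|^2 .
\end{align*}
In each sum the conductor of the last factor drops, and now the drop helps us. We bound the first expression by $T^{1/3}$ in \S\ref{kuznetsov}. We bound the second by $T^{1/6}$ in \S\ref{eisenstein}, after removing the growth of $\sE^2$ at the cusp. The outcome is $|L|^2\ll T^{1+1/6+1/12}=T^{5/4}$. When $\tau$ is much smaller than $T$, the average over $b$ in $\sF$ gives a further saving, which we obtain in \S\ref{modifications}.

\section{Analysis of the integral transforms}

In this section $\pi$ is a form with parameter $r\geq1$, and we take $\pi_1=\pi_2=\pi$. A computation with \eqref{lie} shows that on $V_r\otimes V_r$
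\[
\Omega-4r^2=-2ir+(x-y)^2\partial_x\partial_y-(1+2ir)(x-y)(\partial_x-\partial_y).
\]
Therefore, for each $j\geq0$,
\begin{equation}\label{casimir}
(\Omega-4r^2)^j(\phi_r\otimes\phi_r)=\sum_{\chi,\chi'}c_{\chi,\chi'}\,\chi_r\otimes\chi'_r,\qquad c_{\chi,\chi'}\ll r^j,
\end{equation}
where $(\chi,\chi')$ runs over a finite set of pairs of bumps depending only on $j$ and $\phi$.

\subsection{The principal series}

\begin{lemma}\label{weight}
Let $r_3>0$ and $\varphi_1=\varphi_2=\phi_r$. For every $A>0$,
\[
\int_\R|J(z)|^2dz\ll r^{-1}(1+|r_3-2r|)^{-A}.
\]
\end{lemma}

\begin{proof}
First let $\varphi_1=\chi_r$ and $\varphi_2=\chi'_r$ for any two bumps, and write $\Phi(x,y)=\chi(x)\chi'(y)$. We have
\[
\iint_{[-1,1]^2}|\cK(x,y,z)|\,dx\,dy\ll(1+|z|)^{-1};
\]
for bounded $z$ this is seen in polar coordinates about $(z,z)$. Thus $J(z)\ll(1+|z|)^{-1}$.

The kernel is homogeneous of degree $-3/2+i(2r+r_3)$ in $(x-z,y-z)$. So for $\mu>0$,
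\[
\iint\Phi\big(z+\mu(x-z),z+\mu(y-z)\big)\cK(x,y,z)\,dx\,dy=\mu^{-1/2-i(2r+r_3)}J(z).
\]
The derivative of the left side at $\mu=1$ is $O(1)$, and hence $J(z)\ll1/r$. The two bounds together give $\int|J|^2\ll1/r$.

Now take $\varphi_1=\varphi_2=\phi_r$. Since $\ell$ is invariant, applying $\Omega$ to $\varphi_1\otimes\varphi_2$ multiplies $J$ by $1/4+r_3^2$. By \eqref{casimir} and the first part,
\[
|1/4+r_3^2-4r^2|^{2j}\int|J|^2\ll r^{2j-1}.
\]
The lemma follows, because $|1/4+r_3^2-4r^2|\geq r|r_3-2r|$ when $|r_3-2r|\geq1$.
\end{proof}

Combining the lemma with \eqref{summed} and \eqref{L1}, we obtain for every $A>0$
\begin{equation}\label{square}
\int\sum_\psi|\cP(\phi_r,\phi_r,\psi)|^2d\pi_3\ll r^{-1+\eps}\int\frac{L(1/2,\pi\otimes\pi\otimes\pi_3)}{(1+|r_3-2r|)^A}\,d\pi_3 .
\end{equation}

\subsection{The discrete series}

\begin{lemma}\label{discrete}
We have $\sum_{\psi\ \mathrm{d.s.}}\big|\int_\X\pi[\phi_r]^2\,\overline\psi\big|^2\ll1$.
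\end{lemma}

\begin{proof}
The eigenvalue of $\Omega-4r^2$ on $\psi$ has absolute value at least $4r^2$. Integrating by parts and using \eqref{casimir} with $j=7$, we get
\[
\int_\X\pi[\phi_r]^2\,\overline\psi\ll r^{-7}\sum_{\chi,\chi'}\Big|\int_\X\pi[\chi_r]\pi[\chi_r']\,\overline\psi\Big| .
\]
Since $\psi$ is cuspidal, the last integral does not change if we subtract $\pi[\chi_r]_0\,\pi[\chi'_r]_0$ from the product on the part $y>1$ of the standard fundamental domain. The resulting function is $O(r^7)$ by \eqref{crude}. Bessel's inequality completes the proof.
\end{proof}

\section{Application of the Kuznetsov formula}\label{kuznetsov}

\subsection{A first moment}\label{firstmoment}

\begin{proposition}\label{first}
For every $\eps>0$ there is an $A=A(\eps)$ such that, for all $K\geq1$,
\[
\sum_{|t_j-K|\leq1}L(1/2,\ad g\otimes u_j)\ll T^{1+\eps}\Delta^A,\qquad\text{where }\Delta=1+|K-2t_g| .
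\]
\end{proposition}

In this subsection $\eps$ is fixed and small, $B\geq100/\eps$ is a fixed integer, and the constants in exponents $O(\eps)$ and $O(1)$ are absolute. By \cite{GJ78}, $\ad g$ is a self-dual cusp form on $GL(3)$. Its coefficients satisfy $A(m,n)\ll mn$ and $A(n,1)=A(1,n)\ll n^\eps\sum_{l\mid n}\lambda_g(l)^2$. Hence \eqref{RS} gives
\begin{equation}\label{RS3}
\sum_{n\leq N}\frac{|A(1,n)|^2}{n}\ll(NT)^{O(\eps)} .
\end{equation}
We begin with the mean value that will control the Kloosterman terms.

\begin{lemma}\label{mean}
Let $mc\leq T^{2\eps}$ and $T^{2-2\eps}\leq N\leq T^{2+\eps}$. For a fixed $W\in C_c^\infty(0,\infty)$ put
\[
\mathcal D(v)=\sum_n\frac{A(m,n)S(n,\pm1;c)}{n^{1/2+iv}}W\Big(\frac nN\Big).
\]
Then $\int_{|v|\leq T^{1+\eps}}|\mathcal D(v)|^2dv\ll T^{1+O(\eps)}$.
\end{lemma}

\begin{proof}
Use the Hecke relation $A(m,n)=\sum_{d\mid(m,n)}\mu(d)A(m/d,1)A(1,n/d)$. Write $n=dd'n'$ with $d'=(n/d,c)$, so that $(n',c/d')=1$. Expand the Kloosterman sum, as a function of $n'$, in Dirichlet characters $\chi$ modulo $c/d'$.

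For each prime $p$ and each $a\geq0$, the sequence $i\mapsto A(1,p^{a+i})$ satisfies the same recurrence of order three as $A(1,p^i)$. Hence $\sum_{n'}A(1,d'n')\chi(n')n'^{-s}$ is the $L$-function of a primitive twist of $\ad g$, multiplied by a Dirichlet polynomial whose length and coefficients are $\ll c^{O(1)}$. It is therefore enough to prove the stated bound for
\[
\mathcal D_\chi(v)=\sum_n\frac{A(1,n)\chi(n)}{n^{1/2+iv}}W\Big(\frac n{N'}\Big)=\frac1{2\pi i}\int_{(2)}L(\tfrac12+iv+z,\ad g\otimes\chi)\,\widetilde W(z)N'^z\,dz .
\]
Here $\chi$ is primitive modulo some $q\leq T^{2\eps}$, $N'=T^{2+O(\eps)}$, and $\widetilde W$ is the Mellin transform.

The $L$-function is entire and satisfies $L(s,\ad g\otimes\chi)=\Phi(s)L(1-s,\ad g\otimes\overline\chi)$. The factor $\Phi$ is holomorphic for $\Re s\leq1/2$, and by Stirling's formula
\[
\Phi(\tfrac12-\sigma+iv)\ll\big(q(T+|v|)\big)^{3\sigma}\qquad(0\leq\sigma\leq B).
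\]
Move the contour to $\Re z=-B$ and expand the dual $L$-function as a Dirichlet series. Put $N^*=q^3T^{3+4\eps}/N'=T^{1+O(\eps)}$. The terms with $n>N^*$ contribute $O(1)$. For the other terms, move the contour to $\Re z=0$. This gives
\[
\mathcal D_\chi(v)\ll1+\int_\R|\widetilde W(iw)|\,\Big|\sum_{n\leq N^*}\frac{A(1,n)\overline\chi(n)}{n^{1/2-i(v+w)}}\Big|\,dw .
\]
Now apply the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK04} and \eqref{RS3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
If $\Delta>T^{1/2}$, the claim follows from the convexity bound and Weyl's law. So we assume $\Delta\leq T^{1/2}$, and then $K\asymp T$. We write $X\preccurlyeq Y$ for $X\ll T^{O(\eps)}\Delta^{O(B)}Y$.

\smallskip
\emph{The approximate functional equation.} Let $\pi$ be an even form with parameter $r$. Then
\[
L(s,\ad g\otimes\pi)=\sum_{m,n}\frac{A(m,n)\lambda_\pi(n)}{(m^2n)^s}
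\]
is entire and has root number $1$. With $\mu$ running over $\{0,2t_g,-2t_g\}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, its gamma factor is $\gamma(s,r)=\prod_\mu\prod_\pm\Gamma_\R(s\pm i(r+\mu))$. We cancel the first few poles of this factor by the polynomial
\[
P(s,r)=\prod_{l=0}^B\Big(T^{-4}\prod_\mu\big((\tfrac12+l+s)^2+(r+\mu)^2\big)\Big).
\]
Define
\[
\Theta_s(r)=e^{s^2}\big(e^{-(r-K)^2}+e^{-(r+K)^2}\big)P(0,r)P(s,r)P(-s,r)\frac{\gamma(1/2+s,r)}{\gamma(1/2,r)} .
\]
The function $\Theta_0$ is nonnegative on $\R$, and $\Theta_0(r)\gg1$ for $|r-K|\leq1$. The functional equation gives
\[
\Theta_0(r)L(1/2,\ad g\otimes\pi)=\frac1{\pi i}\int_{(3)}L(1/2+s,\ad g\otimes\pi)\,\Theta_s(r)\frac{ds}s .
\]
By \eqref{L1} and the nonnegativity of the central values, it suffices to prove
\begin{equation}\label{goal}
\sum_{m,n}\int_{(3)}\frac{A(m,n)}{(m^2n)^{1/2+s}}\bigg(\int_{\pi\text{ even}}\omega(\pi)\lambda_\pi(n)\Theta_s(r_\pi)\,d\pi\bigg)\frac{ds}s\preccurlyeq T .
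\end{equation}

Let $\eps\leq\Re s\leq B$. The zeros of $P$ make both $\Theta_s(r)$ and $\Theta_s(r)\tanh(\pi r)$ holomorphic in $|\Im r|\leq B$. In this strip, Stirling's formula bounds the part of $\Theta_s(r)$ containing $e^{-(r\mp K)^2}$ by
\begin{equation}\label{stirling}
O\big(T^{2\Re s}\Delta^{O(B)}e^{-|s|-|r\mp K|}\big).
\end{equation}
Insert a smooth dyadic partition of unity $W_0(n/N)$ in \eqref{goal}. For $m^2N>T^{2+\eps}$ we move to $\Re s=B$, and trivial estimation shows that these terms contribute $\preccurlyeq1$ in total. For $m^2N\leq T^{2+\eps}$ we move to $\Re s=\eps$ and apply \eqref{kuz}. Every bound below holds with an extra factor $e^{-|s|/2}$. It makes the $s$-integral converge, and we omit it.

\smallskip
\emph{The Bessel transforms.} Shifting the $r$-contour to $\Im r=\pm B$ and using \eqref{stirling}, we find
\begin{equation}\label{theta}
\vartheta(\xi)=e^{2iK\xi}\vartheta_1(\xi)+e^{-2iK\xi}\vartheta_1(-\xi),\qquad\vartheta_1^{(j)}(\xi)\preccurlyeq Te^{-2B|\xi|}\quad(0\leq j\leq B).
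\end{equation}
In particular, by \eqref{RS3}, the diagonal term contributes $\preccurlyeq T$ to \eqref{goal}. We claim that
\begin{align}
H^\pm(x)&\preccurlyeq T^{1-B}(x^2+x^B),\label{H1}\\
\partial_x^jH^\pm(x)&\preccurlyeq T\qquad(0\leq j\leq B),\label{H2}\\
\int_0^{T^2}|H^\pm(x)|^2dx&\preccurlyeq T^2.\label{H3}
\end{align}
Since $r\tanh(\pi r)$ vanishes at $0$, we have $\int\vartheta(\xi)d\xi=0$. So in the definition of $H^\pm$ we may replace the cosine by $\cos(x\ch_\pm\xi)-1$. The $\xi$-derivatives of this function of order at most $B$ are $O((x^2+x^B)e^{B|\xi|})$. Integrating $e^{\pm2iK\xi}$ by parts $B$ times gives \eqref{H1}. Differentiation under the integral gives \eqref{H2}.

For \eqref{H3}, note that the range $|\xi|\leq1/T$ contributes $\preccurlyeq1$ to $H^\pm(x)$. On each remaining half-line, take $\ch_\pm\xi$ as the variable of integration. By Plancherel's theorem, this part of $H^\pm$ has squared $L^2$-norm
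\[
\ll\int_{|\xi|>1/T}\frac{|\vartheta(\xi)|^2}{|\ch_\pm'\xi|}\,d\xi\preccurlyeq T^2 .
\]

\smallskip
\emph{The Kloosterman terms.} Put $X=\sqrt N/c$. If $X\leq T^{1-\eps}$, then \eqref{H1} gives $H^\pm(4\pi\sqrt n/c)\preccurlyeq X^2T^{-90}$. These terms contribute $\preccurlyeq1$ in total. In the remaining terms,
\[
mc\leq T^{2\eps},\qquad T^{2-2\eps}\leq N\leq T^{2+\eps},\qquad T^{1-\eps}<X\leq T^{1+\eps/2}.
\]
Put $U(y)=W_0(y)y^{-s}H^\pm(4\pi X\sqrt y)$, and choose $W$ in Lemma \ref{mean} equal to $1$ on the support of $W_0$. By Mellin inversion,
\[
\sum_n\frac{A(m,n)S(n,\pm1;c)}{\sqrt n}U\Big(\frac nN\Big)=\frac1{2\pi}\int_\R\widetilde U(iv)N^{iv}\mathcal D(v)\,dv .
\]
By \eqref{H2} we have $\widetilde U(iv)\preccurlyeq T(X/|v|)^B$, so the range $|v|>T^{1+\eps}$ contributes $\preccurlyeq1$. By \eqref{H3} and Plancherel's theorem, $\int|\widetilde U(iv)|^2dv\preccurlyeq T^2/X\preccurlyeq T$. Cauchy's inequality and Lemma \ref{mean} bound the rest of the integral by $\preccurlyeq T$. There are $T^{O(\eps)}$ triples $(m,c,N)$, so \eqref{goal} follows.
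\end{proof}

\subsection{The fourth moment of the test vector}

\begin{proposition}\label{L4}
We have $\|g[\phi_{t_g}]\|_4^4\ll T^{1/3+\eps}$ and $\|\sF\|_2\ll T^{1/6+\eps}$.
\end{proposition}

\begin{proof}
Apply \eqref{plancherel} to $g[\phi_{t_g}]^2$. The constant function contributes $O(1)$, and so does the discrete series, by Lemma \ref{discrete}. The rest is bounded by \eqref{square} with $r=t_g$. Split the spectrum into windows $|r_3-K|\leq1$ with $K=1,2,\dots$, and put $\Delta=1+|K-2t_g|$. Since
\[
L(1/2,g\otimes g\otimes u_j)=L(1/2,u_j)L(1/2,\ad g\otimes u_j),
\]
the sum of these values over a window is $O(T^{4/3+\eps}\Delta^{A(\eps)+1})$, by \eqref{ivic} and Proposition \ref{first}. For the Eisenstein series in the window, Weyl's bound for $\zeta$ and the convexity bound for $\ad g$ give
\[
|\zeta(1/2+ir_3)L(1/2+ir_3,\ad g)|^2\ll T^{4/3+\eps}\Delta^2 .
\]
Taking $A$ large in \eqref{square} and summing over $K$ proves the first claim. Each $|g[\phi^b]|$ is a right translate of $|g[\phi_{t_g}]|$, so the second claim follows by Minkowski's inequality.
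\end{proof}

\section{The square of the Eisenstein series}\label{eisenstein}

The function $\sE^2$ is not square-integrable, so we first remove its growing part. Let $\Gamma_\infty$ be the group of upper triangular matrices in $\Gamma$. Put $Y=2\tau$ and
\[
\sQ(\x)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ y(\gamma\x)>1/Y}}\sE_0(\gamma\x)^2,\qquad\sR=\sE^2-\sQ .
\]
For $y>Y$ only the identity coset occurs in $\sQ$, and \eqref{crude} gives $\sR\ll\tau^7y^{-2}$. In particular $\sR$ is bounded. By \eqref{const} and the proof of \eqref{crude},
\begin{equation}\label{Psi}
|\sE_0|\leq y^{1/2}\Psi(k),\qquad\int\Psi^2dk\ll1,\qquad\Psi\ll\tau^{1/2},
\end{equation}
where $\Psi(k)=|\phi_\tau((0,1)k)|+|\phi_\tau^*((0,1)k)|$.

\begin{lemma}\label{Q}
If $\|h\|\ll T^{O(1)}$, then $\int_\X\sF(\x h)|\sQ(\x)|\,d\x\ll T^\eps$.
\end{lemma}

\begin{proof}
By unfolding, the integral is at most
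\[
\int\Psi(k)^2\int_{1/Y}^\infty\int_0^1\sF(n(x)a(y)kh)\,dx\,\frac{dy}y\,dk .
\]
Apply \eqref{cusp2} to each $g[h\phi^b]$, and then use \eqref{Psi}.
\end{proof}

\begin{proposition}\label{eis}
We have $\|\sR\|_2\ll\tau^{1/12-\delta/3+\eps}$.
\end{proposition}

\begin{proof}
We go through the terms of \eqref{plancherel}. Note that if $Z\geq Y$, then a point with $y>1/Y$ has $\hgt\leq Z$ exactly when $y\leq Z$.

\smallskip
\emph{The constant function.} Take $Z=2\tau^7$. Unfolding $\sQ$, and using \eqref{cusp2} and \eqref{Psi}, we get
\[
\Big|\int_\X\sR\Big|\leq\int_{\hgt\leq Z}|\sE|^2+\int_{1/Y}^Z\int|\sE_0|^2dk\,\frac{dy}{y^2}+O(1)\ll\tau^\eps .
\]

\emph{Reduction to triple products.} The function $\sQ$ is orthogonal to cusp forms. So the discrete series contributes $O(1)$ by Lemma \ref{discrete}, and $\int_\X\sR\,u_j[\psi]=\cP(\phi_\tau,\phi_\tau,\psi)$. For an Eisenstein series, unfold $\sQ$ on the set $\hgt\leq Z$ and compare with \eqref{reg}. This gives
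\[
\int_\X\sR\,E_r[\psi]=\cP(\phi_\tau,\phi_\tau,\psi)+\mathcal B_r(\psi),\qquad\mathcal B_r(\psi)=\int_0^{1/Y}\int\sE_0^2\,E_r[\psi]_0\,dk\,\frac{dy}{y^2}.
\]
By \eqref{const}, $\mathcal B_r(\psi)$ is a sum of six terms
\[
\frac{Y^{-1/2-i\theta}}{1/2+i\theta}\int\Xi(k)\,\psi^\sharp((0,1)k)\,dk .
\]
Here $\theta\in\pm r+\{0,2\tau,-2\tau\}$, $\psi^\sharp$ is $\psi$ or $\psi^*$, and $\Xi$ is independent of $\psi$ with $|\Xi|\leq\Psi^2$. By Bessel's inequality and \eqref{Psi},
\[
\int_0^\infty\sum_\psi|\mathcal B_r(\psi)|^2dr\ll Y^{-1}\int\Psi^4dk\ll1 .
\]
Thus \eqref{square} yields
\begin{equation}\label{Rbound}
\|\sR\|_2^2\ll\tau^\eps+\tau^{-1+\eps}\int\frac{L(1/2,E_\tau\otimes E_\tau\otimes\pi_3)}{(1+|r_3-2\tau|)^A}\,d\pi_3 .
\end{equation}

\emph{The mixed moment.} Consider a window $|r_3-K|\leq1$ with $K\geq1$, and put $C_0=\tau(1+|K-2\tau|)^2$. Then $K\ll C_0$. For $\pi_3=E_r$ in the window, the central value in \eqref{Rbound} is
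\[
|\zeta(\tfrac12+ir)|^4\,|\zeta(\tfrac12+i(r+2\tau))\,\zeta(\tfrac12+i(r-2\tau))|^2\ll C_0^{1+\eps}.
\]
For $\pi_3=u_j$ it is $L(1/2,u_j)^2b_j^2$, where $b_j=|L(1/2+2i\tau,u_j)|$. The conductor of this last value is $O(C_0)$. With $N=C_0^{1/2+\eps}$, the approximate functional equation \cite[\S5.2]{IK04} gives
\[
b_j\ll1+C_0^\eps\int_\R e^{-|v|}\Big|\sum_{n\leq N}\frac{\lambda_{u_j}(n)}{n^{1/2+\eps+i(2\tau+v)}}\Big|\,dv .
\]
By the Hecke relations, the square of the inner sum is $\sum_{n\leq N^2}a_n\lambda_{u_j}(n)$, with coefficients $a_n\ll N^\eps n^{-1/2}$ independent of $j$. So \eqref{sieve} gives $\sum b_j^4\ll C_0^{1+\eps}$ on the window. With \eqref{delta} we deduce $\sum b_j^6\ll C_0^{3/2-2\delta+\eps}$. By H\"older's inequality and \eqref{ivic},
\[
\sum_{|t_j-K|\leq1}L(1/2,u_j)^2b_j^2\leq\Big(\sum L(1/2,u_j)^3\Big)^{2/3}\Big(\sum b_j^6\Big)^{1/3}\ll C_0^{7/6-2\delta/3+\eps}.
\]
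Summing over $K=1,2,\dots$ in \eqref{Rbound} gives $\|\sR\|_2^2\ll\tau^{1/6-2\delta/3+\eps}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We have $|\sE|^2\leq|\sQ|+|\sR|$. Insert this in Proposition \ref{reduction}. Lemma \ref{Q} handles $\sQ$, and Cauchy's inequality with Proposition \ref{eis} handles $\sR$. For all $1\leq\tau\ll T$ we obtain
\begin{equation}\label{master}
|L(1/2+it,f\otimes g)|^2\ll T^\eps\Big(\frac C\tau\Big)^{1/2}\Big(1+\|\sF\|_2\,\tau^{1/12-\delta/3}\Big).
\end{equation}
At $t=\pm(t_f+t_g)$ we have $\tau\asymp T$ and $C\asymp T^3$. By Proposition \ref{L4}, the right side of \eqref{master} is
\[
\ll T^{1+1/6+1/12-\delta/3+\eps}=T^{5/4-\delta/3+\eps}.
\]
Taking square roots proves Theorem \ref{thm1}. \qed

\section{Modifications for Theorems \ref{thm2} and \ref{thm3}}\label{modifications}

For small $\tau$ we replace Proposition \ref{L4} by the following bound, which exploits the average over $b$.

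\begin{proposition}\label{smallt}
If $\tau\leq T^{2/3}$, then $\|\sF\|_2\ll T^\eps\tau^{1/4}$.
\end{proposition}

\begin{proof}
Put
\[
\sF^+=\sum_\chi\int_{-1}^1\big|g[\chi^b]\big|^2db,
\]
where $\chi(v)$ runs over the bumps $\phi(v)$, $v\phi(v)$, $v\phi'(v)$ and $v^2\phi'(v)$. Then $\sF\ll\sF^+$.

\smallskip
\emph{Derivatives of $\sF$.} Let $\mathfrak d$ be the operator \eqref{lie} with $r=t_g$ and $p\in\{1,x,x^2\}$. Put $x_0=b/M$. Expand $p$ and $p'$ about $x_0$, and use $\partial_x\phi^b=-M\partial_b\phi^b$. This gives
\[
\mathfrak d\phi^b=-Mp(x_0)\partial_b\phi^b+(\tfrac12+it_g)p'(x_0)\phi^b+\sum_\chi c_\chi(b)\chi^b,\qquad c_\chi(b)\ll1+T\lambda\ll M .
\]
Insert this into $\mathfrak d|g[\phi^b]|^2=2\Re\big(g[\mathfrak d\phi^b]\,\overline{g[\phi^b]}\big)$ and integrate against $\phi(b)\,db$. The first term becomes $-Mp(x_0)\partial_b|g[\phi^b]|^2$, which we integrate by parts in $b$. In the second term, $it_g$ disappears on taking real parts. Hence $\mathfrak d\sF\ll M\sF^+$.

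At each point, $y\partial_x$ and $y\partial_y$ are combinations of the three right derivatives $\mathfrak d$ with bounded coefficients. Therefore
\begin{equation}\label{slow}
|y\partial_x\sF|+|y\partial_y\sF|\ll M\sF^+ .
\end{equation}
For $y\geq1/2$ it follows that $\sup_x\sF\leq\sF_0+\int_0^1|\partial_x\sF|\,dx\ll M\sF_0^+$. Thus
\begin{equation}\label{Ik}
\|\sF\|_2^2\ll M\int_{\SO(2)}I(k)\,dk,\qquad I(k)=\int_{1/2}^\infty\sF_0(a(y)k)\,\sF_0^+(a(y)k)\,\frac{dy}{y^2}.
\end{equation}

\emph{A bound for all $k$.} By \eqref{cusp2} we have $\int_{1/2}^\infty\sF_0^+\,dy/y\ll T^\eps$. Since $\sF_0\to0$ as $y\to\infty$, integrating \eqref{slow} gives $\sF_0\ll MT^\eps$ for $y\geq1/2$. So $I(k)\ll MT^\eps$ for every $k$.

\smallskip
\emph{A bound for most $k$.} Each $\chi^b$ is supported in a double sector of angle $O(\lambda)$, which lies within an angle $O(1/M)$ of the vertical axis. Suppose that $k$ avoids a suitable set of measure $O(1/M)$. Then the supports of all the vectors $\psi=k\chi^b$ stay at an angle at least $1/M$ from that axis. So $v\mapsto\psi(1,v)$ is supported in an interval of length $O(\lambda M^2)$, and $\lambda M^2=\tau^{3/2}/T\leq1$. For $y\geq1/2$, Parseval's identity gives
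\[
y\sum_{n\in\Z}|\widehat\psi(ny)|^2=\int_0^{1/y}\Big|\sum_{l\in\Z}\psi(1,v+l/y)\Big|^2dv\ll y,
\]
because the inner sum has $O(y)$ nonzero terms. By \eqref{fourier} and Cauchy's inequality,
\[
\Big(\int_0^1\big|g[\chi^b](n(x)a(y)k)\big|^2dx\Big)^2=\Big(y\sum_{n\neq0}|\rho_g(n)|^2|\widehat\psi(ny)|^2\Big)^2\ll y^2\sum_{n\neq0}|\rho_g(n)|^4|\widehat\psi(ny)|^2 .
\]
Integrate against $dy/y^2$ and apply \eqref{cusp1} with $p=4$. After summing over $\chi$ and integrating over $b$, we get
\[
I(k)\ll\int_{1/2}^\infty\sF_0^+(a(y)k)^2\,\frac{dy}{y^2}\ll T^\eps .
\]

The two bounds together give $\int I(k)\,dk\ll T^\eps$. By \eqref{Ik}, $\|\sF\|_2^2\ll MT^\eps=\tau^{1/2}T^\eps$.
\end{proof}

Propositions \ref{L4} and \ref{smallt} show that $\|\sF\|_2\ll T^\eps\min(T^{1/6},\tau^{1/4})$ for all $1\leq\tau\ll T$. Substituting this in \eqref{master}, we obtain
\[
|L(1/2+it,f\otimes g)|^2\ll T^\eps C^{1/2}\tau^{-5/12-\delta/3}\min(T^{1/6},\tau^{1/4}),
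\]
which is Theorem \ref{thm3}. At $t=\pm(t_f-t_g)$ we have $\tau\asymp T^\nu$ and $C\asymp T^{2+\nu}$, and Theorem \ref{thm2} follows. \qed

\end{document}
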